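# A counting proof of the Day–Nakamura 3-skeleton theorem for the symmetric group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Day and Nakamura attached seven families of 3-cells to the Coxeter presentation complex of $\mathfrak S_n$ and proved that the result is the 3-skeleton of a $K(\mathfrak S_n,1)$. We prove this by counting. Modulo the boundaries of the 3-cells, the 2-chains of the universal cover are spanned by $(n-2)\,n!+1$ cells, and this number is the cycle rank of the Cayley graph. The proof uses no rewriting system and no auxiliary resolution or contractible space.

## 1. The theorem and its earlier proofs

Let $G=\mathfrak S_n$ with $n\ge1$, let $I=\{1,\dots,n-1\}$, and let $s_i=(i,i+1)$. As in [DN], we start from the classical presentation of $G$, with relations

$$s_i^2=1,\qquad s_is_{i+1}s_i=s_{i+1}s_is_{i+1},\qquad s_is_j=s_js_i\quad(|i-j|\ge2).$$

Day and Nakamura define free left $\mathbb ZG$-modules $P_0,\dots,P_3$ as follows. The module $P_0$ has basis $*$, with augmentation $\epsilon(*)=1$. The module $P_1$ has basis $e_i$, and $P_2$ has basis $c_i$, $b_i$ and $d_{ij}$ ($j\ge i+2$). All subscripts of $s$ must lie in $I$. We put $d_{ji}=-d_{ij}$ and abbreviate

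$$s=s_i,\qquad t=s_{i+1},\qquad r=s_{i+2}.$$

The boundaries are

$$
\begin{aligned}
\partial e_i&=(s-1)*, &\qquad \partial b_i&=(1-s+ts)e_{i+1}-(1-t+st)e_i,\\
\partial c_i&=(s+1)e_i, & \partial d_{ij}&=(1-s)e_j-(1-s_j)e_i .
\end{aligned}
$$

The basis of $P_3$ consists of seven families:

$$
\begin{aligned}
\partial c^{3,1}_i&=(s-1)c_i,\\
\partial c^{3,2}_{ij}&=(s_j-1)c_i-(s+1)d_{ij} \qquad(|i-j|\ge2),\\
\partial c^{3,3}_{ijk}&=(s-1)d_{jk}-(s_j-1)d_{ik}+(s_k-1)d_{ij}\qquad(j\ge i+2,\ k\ge j+2),\\
\partial c^{3,4}_{ij}&=(s_j-1)b_i-(1-s+ts)d_{i+1,j}+(1-t+st)d_{ij}\qquad(j<i-1\text{ or }j>i+2),\\
\partial c^{3,5}_i&=(t+1)b_i-c_{i+1}+st\,c_i,\\
\partial c^{3,6}_i&=(st-1)b_i+(t-1)(s\,c_{i+1}+c_i),\\
\partial c^{3,7}_i&=(1-t+st+rt-rst+trst)\,d_{i,i+2}\\
&\qquad-(1-r+tr-str)\,b_i-(1-s+ts-rts)\,b_{i+1}.
\end{aligned}
$$

Let $Y$ be the presentation 2-complex. Then $P_2\to P_1\to P_0$ is the cellular chain complex of its universal cover $\widetilde Y$. Let $X$ be obtained from $Y$ by attaching 3-cells whose lifts have the boundaries above.

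**Theorem** ([DN, Theorem 1.1]). *The sequence*

$$P_3\to P_2\to P_1\to P_0\xrightarrow{\ \epsilon\ }\mathbb Z\to0$$

*is an exact chain complex. Hence $P_*$ is the 3-dimensional truncation of a free resolution of $\mathbb Z$ over $\mathbb ZG$, and $X$ is the 3-skeleton of a $K(G,1)$.*

### Earlier proofs

I know of four routes to this theorem or to a close variant.

* **Rewriting.** Day and Nakamura [DN] construct a complete rewriting system and apply Brown's collapsing scheme to the bar resolution. They compute the boundaries of nine families of essential 3-cells and fill the image of each in $P_*$.
* **Arrangements.** De Concini and Salvetti [DS] construct a free resolution in all degrees for Coxeter groups, from cell decompositions of complements of subspace arrangements. Their formula (see [MSV, §2.5]) gives $P_*$ in degrees at most 3, up to signs and the replacement of $c^{3,6}_i$ by $sc^{3,5}_i-c^{3,6}_i$.
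* **The permutohedron.** Elias and Williamson [EW] construct a 3-skeleton for every Coxeter group. They choose a "half-skeleton" in the universal cover, retract it onto the completed dual Coxeter complex, and quote the contractibility of that complex. For $\mathfrak S_n$ this complex is the solid permutohedron. This is the simplest earlier argument I know.
* **Diagrams.** Gowravaram and Roy [GR] treat type $A$ of the Elias–Williamson theorem by nested inductions on planar diagrams.

### What is new

The contribution is the proof. Exactness at $P_2$ says that $P_2/\partial P_3\to P_1$ is injective. The image is free abelian of known rank, so it suffices to generate $P_2/\partial P_3$ by that many elements. Sorting permutations produces such a generating set.

This count replaces the comparison with a contractible complex, along with the construction of that complex and the proof of its contractibility. Beyond the presentation that defines $Y$, the only fact about $G$ we need is Lemma 1.

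The reductions leading to the count have precedents. Steps 1 and 2 in Section 3 are an algebraic counterpart of the retraction in [EW]. Step 3 is an induction through rank-three parabolic subgroups, as in Tits's work on reduced expressions [T]; see also [GGM]. Formula (1) is the usual boundary formula of the Salvetti complex (see [MSV, §2.3]).

Section 2 checks that $\partial^2=0$, and Section 3 proves the theorem. Section 4, which is not needed for the theorem, adapts the argument to all Coxeter groups.

## 2. Sorting, and the identity $\partial^2=0$

Write $w\in G$ as the list $w(1)\dots w(n)$, so that $ws_i$ is obtained by swapping the entries in positions $i$ and $i+1$. Order $G$ lexicographically. Call $i\in I$ an *ascent* of $w$ if $w(i)<w(i+1)$. For $T\subseteq I$, put $G_T=\langle s_i:i\in T\rangle$, and call $w$ *$T$-sorted* if every $i\in T$ is an ascent of $w$.

**Lemma 1.**

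(a) *Each coset $wG_T$ contains exactly one $T$-sorted element, namely its least element.*

(b) *Suppose $w$ is $T$-sorted, $u\in G_T$ and $U\subseteq T$. Then $wu$ is $U$-sorted if and only if $u$ is.*

*Proof.* Divide the positions $1,\dots,n$ into blocks by cutting after each $i\notin T$. The coset $wG_T$ consists of all rearrangements of the list $w$ within blocks, and "$T$-sorted" means increasing on each block. This gives (a). If $i\in U$, then $u(i)$ and $u(i+1)$ lie in one block, on which $w$ is increasing. This gives (b). ∎

For $U\subseteq T$, put

$$a^T_U=\sum_{u\in G_T,\ u\ U\text{-sorted}}\operatorname{sgn}(u)\,u .$$

For $V\subseteq U\subseteq T$ we have $a^T_Ua^U_V=a^T_V$. Indeed, by Lemma 1 each element of $G_T$ is uniquely $uv$ with $u\in G_T$ being $U$-sorted and $v\in G_U$, and it is $V$-sorted exactly when $v$ is.

### The families $c^{3,3}$, $c^{3,4}$, $c^{3,7}$

For $i<j$, write $f_{ij}=b_i$ if $j=i+1$, and $f_{ij}=d_{ij}$ otherwise. These three families together contain one generator for each triple $i<j<k$ in $I$. It is of type $c^{3,3}$, $c^{3,4}$ or $c^{3,7}$ according as the triple contains zero, one or two pairs of consecutive integers. Denote its boundary by $-z_{ijk}$. The definitions then read

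$$
\partial f_{ij}=a^{ij}_je_j-a^{ij}_ie_i,\qquad
z_{ijk}=a^{ijk}_{jk}f_{jk}-a^{ijk}_{ik}f_{ik}+a^{ijk}_{ij}f_{ij}. \tag{1}
$$

To see this, note that deleting one index from $T$ cuts one block in two. The corresponding $a^T_U$ is the signed sum of the permutations of that block which increase on both parts. The table lists all cases, for a block starting at position $i$ and renumbered from 1.

| Sizes of the parts | Permutations | $a^T_U$ |
|---|---|---|
| 1, 1 | 12, 21 | $1-s$ |
| 1, 2 | 123, 213, 312 | $1-s+ts$ |
| 2, 1 | 123, 132, 231 | $1-t+st$ |
| 1, 3 | 1234, 2134, 3124, 4123 | $1-s+ts-rts$ |
| 3, 1 | 1234, 1243, 1342, 2341 | $1-r+tr-str$ |
| 2, 2 | 1234, 1324, 2314, 1423, 2413, 3412 | $1-t+st+rt-rst+trst$ |

Put $x_h=a^{ijk}_he_h$. The rule $a^T_Ua^U_V=a^T_V$ gives

$$\partial z_{ijk}=(x_k-x_j)-(x_k-x_i)+(x_j-x_i)=0.$$

### The other four families

We may replace the basis element $c^{3,6}_i$ by $sc^{3,5}_i-c^{3,6}_i$, whose boundary is

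$$\partial(sc^{3,5}_i-c^{3,6}_i)=(s+1)b_i+c_i-ts\,c_{i+1}. \tag{2}$$

The equation $\partial^2=0$ for these four families is then expressed by four identities, each immediate from the relations of $G$:

$$
\begin{aligned}
(s-1)\,\partial c_i&=(s^2-1)e_i=0,\\
(s+1)\,\partial d_{ij}&=(s_j-1)(s+1)e_i=(s_j-1)\,\partial c_i,\\
(t+1)\,\partial b_i&=(t+1)e_{i+1}-st(s+1)e_i=\partial c_{i+1}-st\,\partial c_i,\\
(s+1)\,\partial b_i&=ts(t+1)e_{i+1}-(s+1)e_i=ts\,\partial c_{i+1}-\partial c_i .
\end{aligned}
$$

In lower degrees $P_*$ is the chain complex of $\widetilde Y$. Hence $P_*$ is a chain complex.

## 3. Proof of the theorem

As an abelian group, $P_2$ is free on the *bigons* $wc_i$ and the *polygons* $wf_{ij}$, where $w\in G$ and $i<j$. Call $wc_i$ *sorted* if $i$ is an ascent of $w$. Call $wf_{ij}$ *sorted* if both $i$ and $j$ are ascents of $w$. The **standard cells** are

* the sorted bigons, and
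* the sorted polygons $wf_{ij}$ in which $i$ is the first ascent of $w$.

**Lemma 2.** *The standard cells generate $M=P_2/\partial P_3$ as an abelian group.*

*Proof.* Let $M'\subseteq M$ be the subgroup they generate.

*Step 1: bigons.* The boundary of $c^{3,1}_i$ gives $wc_i=ws_ic_i$ in $M$, and one of these two bigons is sorted. So $M'$ contains the $\mathbb ZG$-submodule $C\subseteq M$ spanned by all bigons.

*Step 2: sorting a polygon.* For all $i<j$,

$$s_if_{ij}\equiv s_jf_{ij}\equiv-f_{ij}\pmod C.$$

For $d_{ij}$ this follows from the boundaries of $c^{3,2}_{ij}$ and $c^{3,2}_{ji}$. For $b_i$ it follows from the boundary of $c^{3,5}_i$ and from (2). Hence $wuf_{ij}\equiv\pm wf_{ij}$ for all $u\in G_{\{i,j\}}$. By Lemma 1(a), every polygon is congruent modulo $C$ to plus or minus a sorted polygon.

*Step 3: sorted polygons.* We show that every sorted polygon $wf_{jk}$ lies in $M'$, by downward induction on $w$. Let $i$ be the first ascent of $w$. If $i=j$, the polygon is standard. Otherwise $i<j<k$, and $w$ is $T$-sorted for $T=\{i,j,k\}$. By (1), the relation $wz_{ijk}=0$ in $M$ reads

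$$wf_{jk}=wf_{ik}-wf_{ij}+\sum\pm\,wuf_U,$$

where $U$ runs over the two-element subsets of $T$, and $u$ over the $U$-sorted elements of $G_T\setminus\{1\}$. The first two terms on the right are standard. By Lemma 1, each remaining polygon $wuf_U$ is sorted and has $wu>w$, so it lies in $M'$ by induction. ∎

**The count.** Since $\widetilde Y$ is connected and simply connected, the sequence $P_2\to P_1\to P_0\to\mathbb Z\to0$ is exact. Therefore $\partial P_2$ is free abelian of rank

$$N=\operatorname{rank}_{\mathbb Z}P_1-\operatorname{rank}_{\mathbb Z}P_0+1=(n-1)\,n!-n!+1.$$

A permutation with $a\ge1$ ascents carries $a$ standard bigons and $a-1$ standard polygons. Exactly one permutation has no ascent, and it carries no standard cell. Each $i\in I$ is an ascent of exactly half of all permutations. So the number of standard cells is

$$2\cdot\frac{(n-1)\,n!}{2}-(n!-1)=N.$$

Lemma 2 now gives surjections

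$$\mathbb Z^N\twoheadrightarrow P_2/\partial P_3\overset{\partial}{\twoheadrightarrow}\partial P_2\cong\mathbb Z^N .$$

A surjective endomorphism of $\mathbb Z^N$ is injective, so both maps are isomorphisms. Injectivity of the second map is exactness at $P_2$. Continuing with any free resolution of $\ker(P_3\to P_2)$ extends $P_*$ to a free resolution of $\mathbb Z$.

**The space $X$.** The Hurewicz theorem gives

$$\pi_2(Y)\cong H_2(\widetilde Y)=\ker(P_2\to P_1).$$

By Section 2, attaching maps with the prescribed boundaries therefore exist, and they are unique up to homotopy. We have $\pi_1(X)=G$, and Hurewicz again gives $\pi_2(X)\cong H_2(P_*)=0$. Attaching cells of dimension at least 4 to kill $\pi_3,\pi_4,\dots$ in turn produces a $K(G,1)$ whose 3-skeleton is $X$. This proves the theorem. ∎

The proof also shows that the boundaries of the standard cells form a $\mathbb Z$-basis of the relation module $\ker(P_1\to P_0)$.

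## 4. Complement: arbitrary Coxeter groups

The constructions in [DS] and [EW] apply to all Coxeter groups, and so does the spanning argument above. When the group is infinite, we induct upward and replace the count by a triangularity check.

Let $(W,\{s_i\}_{i\in I})$ be a Coxeter system, with $I$ finite and ordered, Coxeter matrix $(m_{ij})$ and length function $\ell$. Call $T\subseteq I$ *spherical* if $W_T$ is finite. Call $i$ an ascent of $w$ if $\ell(ws_i)>\ell(w)$, and a descent otherwise. We use the following standard facts [D, Chapter 4].

* Each left coset of $W_T$ has a unique $T$-sorted element $v$, and $\ell(vu)=\ell(v)+\ell(u)$ for $u\in W_T$. This replaces Lemma 1.
* If $T$ is spherical, each such coset has a unique longest element, its *top*. It is the only element of the coset whose descent set contains $T$.
* The descent set of every element is spherical.

For spherical $T$, define $a^T_U$ as before, with $\operatorname{sgn}(u)=(-1)^{\ell(u)}$. The presentation complex of $W$ has 2-cells $c_i$, and $f_{ij}=-f_{ji}$ for spherical pairs, with $\partial f_{ij}$ given by (1). For spherical triples, define $z_{ijk}$ by (1). For an ordered spherical pair $(i,j)$, write the braid relation as $p\,s_l=s_i\,p$, where $p=s_js_is_j\cdots$ has $m_{ij}-1$ letters and $l\in\{i,j\}$.

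**Proposition.** *The elements*

$$(s_i-1)c_i,\qquad (s_i+1)f_{ij}+c_i-p\,c_l,\qquad z_{ijk}$$

*generate the $\mathbb ZW$-module of 2-cycles of the universal cover of the presentation complex. Attaching the corresponding 3-cells therefore gives the 3-skeleton of a $K(W,1)$.*

*Proof.* The first and third kinds are cycles as in Section 2. For the second, let $\gamma$ be the 1-chain of the path spelled by $p$. Then $\partial f_{ij}=(1-s_i)\gamma+pe_l-e_i$, so $(s_i+1)\partial f_{ij}=p\,\partial c_l-\partial c_i$.

The top of a polygon $vf_{ij}$ is the top of $vW_{\{i,j\}}$. We now call a sorted polygon $vf_{ij}$, with $i<j$, standard if $i$ is the first descent of its top. Sorted bigons remain standard. It suffices to show that the standard cells span modulo the listed cycles and that their boundaries are linearly independent.

*Spanning.* Steps 1 and 2 are unchanged. Take a nonstandard sorted polygon with indices $j<k$ and top $w$, and let $i<j$ be the first descent of $w$. Then $T=\{i,j,k\}$ is spherical and $w$ is the top of $wW_T$. Let $v$ be the $T$-sorted element of this coset.

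The cycle $vz_{ijk}$ is a signed sum of sorted polygons, one for each coset $xW_U\subseteq wW_T$ with $U\subset T$ and $|U|=2$. Three of them have top $w$: the given polygon and two standard ones. All the others have shorter tops, so induction on $\ell(w)$ applies.

*Independence.* Suppose a nonzero combination of standard cells is a cycle. The boundary of a sorted polygon involves only edges $xe_h$ with $h$ an ascent of $x$. Hence the edge $vs_ie_i$ of a sorted bigon $vc_i$ occurs in no other standard cell, and the cycle contains no bigon.

Choose a polygon in the cycle whose top $w$ has maximal length, and let $i<j$ be its indices. Its boundary contains the edge $ws_je_j$, which ends at $w$, with coefficient $\pm1$. Any polygon in the cycle containing this edge has top $w$, by maximality. Its indices include $j$ and the first descent $i$ of $w$, so it is the chosen polygon. Thus the edge cannot cancel, a contradiction. ∎
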